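\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{\alph*)},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\newenvironment{enumeraten}{\begin{enumerate}[label=\textup{\arabic*)},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}\newcommand{\pr}{\mathbb P}
\newcommand{\dR}{\mathbb R}\newcommand{\dZ}{\mathbb Z}\newcommand{\dS}{\mathbb S}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
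\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}\newcommand{\gs}{\sigma}
\newcommand{\bPhi}{\overline\Phi}\newcommand{\bpsi}{\overline\psi}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ber}{Ber}\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\var}{Var}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Degree tails of duplication-divergence graphs]{Uniform duplication-divergence random graphs:\\ Degree tails at all polynomial scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the uniform duplication-divergence graph, an arriving vertex links to a uniform parent with probability $r\in(0,1]$ and copies each edge of the parent with probability $p\in(0,1)$. Dey, Maitra, Manthripragada and Terlov proved that for $p<p_c$, where $p_ce^{p_c}=1$, the limiting degree law has a tail $C_{p,r}k^{-\gk}$. We determine the number of vertices of degree above $k$ in the graph on $t$ vertices, almost surely, for every $p$, and simultaneously for all $k\le t^{p-\eps}$. For $p<p_c$, the power law is valid up to $k=t^{a_*}$, where $a_*=p+p^{\gk}\log p$, and ends there in a Gaussian cutoff. Above the cutoff the count has a strictly concave exponent and a random log-periodic amplitude. We also solve the stationary equation exactly, which gives $C_{p,r}$ as an infinite product and a local power law with relative error $O(1/k)$. At $p=p_c$, the empirical law of the log-degrees is asymptotically half-normal, and the number of vertices of a fixed degree is asymptotic to an explicit multiple of $t/\sqrt{\log t}$. For $p>p_c$, the empirical law of the log-degrees is asymptotically normal.
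\end{abstract}

\maketitle
\setcounter{tocdepth}1\tableofcontents

\section{Introduction}\label{sec:intro}

Graphs that grow by copying a vertex are used to model protein interactions, the web, and triadic closure in social networks~\cite{CLDG,Kumar,LKBR}. For the uniform model with parent links, Dey, Maitra, Manthripragada and Terlov~\cite{DMMT1} showed that below a threshold $p_c$ the degree of a typical vertex has a limit law with a power-law tail, as predicted in~\cite{LKBR,BKLR}. Their theorem leaves three questions open.

\begin{itemize}[leftmargin=1em,itemsep=1ex]
\item \textbf{The finite graph.} The power law in~\cite{DMMT1} is an iterated limit: first the size of the graph tends to infinity, and then the degree. Its authors point out that thresholds growing with the graph are not covered. Up to which degree does a large graph obey the power law, and what replaces it afterwards?

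\item \textbf{The amplitude.} The tail constant is obtained there as an expectation under the unknown limit law. Can the constant, and the law itself, be computed?

\item \textbf{The critical and supercritical phases.} The case $p=p_c$ is not treated in~\cite{DMMT1}, and for $p>p_c$ the result is a weak law for the logarithm of a typical degree. Simulations in~\cite{BKLR} show that at large $p$ the degree distribution differs widely between realizations. What does it look like in a single realization?
\end{itemize}

\noindent We answer these questions. The main result is an almost sure asymptotic formula for the degree tail of the finite graph. It covers every duplication probability and every polynomial scale below that of the maximum degree.

\subsection{Organization of the rest of the paper}
The model and the results are in Section~\ref{sec:main}, and Section~\ref{sec:literature} compares them with earlier work. In Section~\ref{sec:chain} we solve the stationary equation of the degree chain and analyze the critical point. Section~\ref{sec:sums} gives almost sure asymptotics for complex power sums of the degrees. Section~\ref{sec:tail} inverts them to prove the main theorem.

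\subsection*{Declaration on the use of generative AI}
The arguments and the text of this paper were produced by an AI language model.

\section{Model definition and main results}\label{sec:main}

\subsection{Model definition}
Throughout, $0<p<1$ and $0<r\le1$. The graph $G_1$ is a single vertex. To form $G_{t+1}$, choose a uniform \emph{parent} $u_{t+1}$ in $G_t$ and add the vertex $t+1$. Link it to the parent with probability $r$, and to each neighbor of the parent with probability $p$, making all choices independently. Let $N_k(t)$ and $N_{>k}(t)$ count the vertices of $G_t$ whose degree is equal to $k$ and larger than $k$, respectively. Put
\[
 \gl:=\log(1/p),\qquad \psi(s):=ps+p^s .
\]
The function $\psi$ is strictly convex on $\dR$, with $\psi(0)=1$ and $\psi'(0)=p-\gl$. The last quantity changes sign at the solution $p_c\approx0.5671$ of $pe^p=1$. Let $\gk$ be the largest real root of $\psi(\gk)=1$. Thus $\gk>0$ for $p<p_c$, and $\gk=0$ for $p\ge p_c$.

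The statement that we improve is~\cite[Theorems 2.3 and 2.6]{DMMT1}. For $p<p_c$, it says that $N_k(t)/t$ converges in probability to $\mu_\infty(k)$, where the law $\mu_\infty$ (called $\pi$ there) satisfies $\mu_\infty((k,\infty))\sim Ck^{-\gk}$ for some $C>0$. For $p>p_c$, it says that a uniform vertex has degree $t^{p-\gl+o(1)}$ in probability.

\subsection{The degree tail of the finite graph}
Define
\[
 a_*:=\psi'(\gk)=p-\gl p^{\gk},\qquad \varsigma^2:=\psi''(\gk)=\gl^2p^{\gk}.
\]
Then $0\le a_*<p$, and $a_*=0$ only at $p=p_c$. For $a<p$, let $\gs(a)$ solve $\psi'(\gs)=a$, and set
\[
 f(a):=\psi(\gs(a))-a\gs(a)=\frac{p-a}{\gl}\Bigl(1-\log\frac{p-a}{\gl}\Bigr).
\]
The function $f$ is strictly concave, its tangent at $a_*$ is $1-\gk a$, and $f''(a_*)=-\varsigma^{-2}$. To a pair $(t,k)$ with $1\le k<t^p$ we attach
\begin{equation}\label{eq:w}
 a:=\frac{\log k}{\log t},\qquad
 w:=\sgn(a-a_*)\sqrt{2\bigl(1-\gk a-f(a)\bigr)\log t}.
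\end{equation}
When $a\to a_*$, we have $w=(1+o(1))\log(k/t^{a_*})/(\varsigma\sqrt{\log t})$. Finally, let
\begin{equation}\label{eq:H}
 h(s):=\frac{(s-\gk)\bigl(p(s-1)+r+rp^{s-1}\bigr)}{p^s+ps-1},\qquad
 H(s):=\lim_{N\to\infty}N^s\prod_{n=1}^N\frac{h(n)}{h(n+s)},
\end{equation}
with removable singularities filled in. The limit exists by Lemma~\ref{lem:H}. Put
\[
 C_{p,r}:=\begin{cases}H(\gk)&\text{if }p<p_c,\\ 2&\text{if }p=p_c,\\ 1&\text{if }p>p_c.\end{cases}
\]
We write $\cN$ for a standard normal variable and $\bPhi(w):=\pr(\cN>w)$.

\begin{thm}[Degree tail at all polynomial scales]\label{thm:main}
There is an event of probability one on which the following holds for every sequence of pairs of integers $(t,k)$ with $t\to\infty$, $k\to\infty$ and $a\to\alpha\in[0,p)$.
\begin{enumeratea}
\item If $\alpha\le a_*$, then
\[
 N_{>k}(t)=(C_{p,r}+o(1))\cdot t\,k^{-\gk}\,\bPhi(w).
\]
\item If $\alpha>a_*$, then $N_{>k}(t)\asymp t^{f(a)}/\sqrt{\log t}$. More precisely,
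\[
 N_{>k}(t)=(\Psi_\alpha(\vartheta)+o(1))\cdot\frac{t^{f(a)}}{\sqrt{\log t}}
\]
whenever $\log(k/t^p)$ converges modulo $\gl$ to a continuity point $\vartheta$ of the random function $\Psi_\alpha$ defined in~\eqref{eq:Psi}. This function is $\gl$-periodic, is bounded above and away from zero, and has at most countably many discontinuities.
\end{enumeratea}
For each $\alpha\in(a_*,p)$, the function $\Psi_\alpha$ is not deterministic, and it is nonconstant with positive probability.
\end{thm}

We prove this in Sections~\ref{ssec:pf-b} and~\ref{ssec:pf-a}. Part a) has the following consequences in the three phases.

\begin{cor}[Range of the power law and limit laws for log-degrees]\label{cor:phases}
Almost surely the following hold.
\begin{enumeratea}
\item Let $p<p_c$. For any sequence $k_t\ge1$,
\[
 \max_{0\le k\le k_t}\Bigl|\frac{N_{>k}(t)}{t\,\mu_\infty((k,\infty))}-1\Bigr|\to0
 \quad\text{if and only if}\quad
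 \frac{a_*\log t-\log k_t}{\sqrt{\log t}}\to\infty .
\]
\item Let $p=p_c$. The empirical law of $\log(1+\deg_t(v))/(p\sqrt{\log t})$, $v\le t$, converges weakly to the law of $|\cN|$.
\item Let $p>p_c$. The empirical law of $\bigl(\log(1+\deg_t(v))-(p-\gl)\log t\bigr)/(\gl\sqrt{\log t})$, $v\le t$, converges weakly to the law of $\cN$.
\end{enumeratea}
\end{cor}

\begin{rem}
The maximum degree has order $t^p$~\cite{DMMT1}, so the power law ends well below it. At $p=1/2$ we have $\gk=1$ and $C_{p,r}=h(1)=4r/(1-\log2)$, while $a_*=(1-\log2)/2\approx0.153$. Such a small exponent is consistent with the slow convergence near $p=1/2$ reported in~\cite{BKLR}.
\end{rem}

\begin{rem}
Two matters are not settled here. We do not treat $k=t^{p-o(1)}$, and we do not prove that $\Psi_\alpha$ is continuous. At a jump, if there is one, the proof places all limit points in $[\Psi_\alpha(\vartheta),\Psi_\alpha(\vartheta-)]$.
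\end{rem}

\subsection{The limiting degree distribution in closed form}
For $p\le p_c$ and $k\ge0$, define
\begin{equation}\label{eq:MB}
 \varpi_k:=\frac1{2\pi i}\int_{\re s=-c_0}\Gamma(1+s)\,\Gamma(\gk-s)\,H(s)\,\frac{\Gamma(k-s)}{k!}\,ds,
\end{equation}
where $c_0>0$ is sufficiently small, as in Lemma~\ref{lem:H}.

\begin{thm}[Exact law and local power law]\label{thm:exact}
Let $p<p_c$. For every $k\ge0$, almost surely,
\[
 \lim_{t\to\infty}N_k(t)/t=\mu_\infty(k)=\varpi_k/\Gamma(\gk).
\]
Moreover, $H(\gk)>0$ and
\[
 \mu_\infty(k)=\gk H(\gk)\,k^{-1-\gk}\bigl(1+O(1/k)\bigr)\quad\text{as }k\to\infty .
\]
\end{thm}

See Section~\ref{ssec:pf-exact} for the proof.

\subsection{Fixed degrees at the critical point}
At $p=p_c$ the sequence~\eqref{eq:MB} is no longer summable, but it still describes the degree counts.

\begin{thm}[Critical degree counts]\label{thm:critical}
Let $p=p_c$. For every $k\ge0$, almost surely,
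\[
 \frac{\sqrt{\log t}}{t}\,N_k(t)\longrightarrow c_*\varpi_k,\qquad c_*:=\frac1{p_c}\sqrt{\frac2\pi}.
\]
Here $\varpi_k=1/k+O(k^{-2})$. All $\varpi_k$ are positive, except that $\varpi_0=0$ when $r=1$.
\end{thm}

Section~\ref{ssec:pf-critical} contains the proof.

\subsection{Outline of the proofs}
\begin{enumeraten}
\item \textbf{The degree chain (Section~\ref{sec:chain}).} A Mellin transform turns the stationary equation into a first-order difference equation, which $H$ solves. We verify~\eqref{eq:MB} by a contour shift and conclude by uniqueness. At $p_c$, a Tauberian argument supplies the normalization.
\item \textbf{Power sums (Section~\ref{sec:sums}).} The sum of the $s$-th powers of the degrees satisfies a linear equation with growth exponent $\psi(s)$, a source of lower order, and martingale noise. One duplication changes many degrees at once, but the noise is still smaller by a power of $t$. For $\re s>\gk$ the early history dominates and the limit is random. Near $s=\gk$ the leading term is deterministic.
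\item \textbf{Inversion (Section~\ref{sec:tail}).} We recover $N_{>k}(t)$ by Fourier inversion. The cutoff appears when the saddle point $\gs(a)$ crosses $\gk$. The periodicity comes from the saddle points $\gs(a)+2\pi il/\gl$, $l\in\dZ$, which all contribute at the same order.
\end{enumeraten}

\subsection{Notation}
We always write $T:=\log t$ and $\omega:=2\pi/\gl$. The history up to time $t$ is $\cF_t$. The empirical degree law is $\nu_t(k):=N_k(t)/t$, its mean is $\mu_t:=\E\nu_t$, and $\nu_t:=\nu_{\lfloor t\rfloor}$ for real $t\ge1$. The integral of $\varphi$ against $\nu$ is $\nu\varphi$. The positive constants $c,C$ may change between lines. In almost sure statements, they and the constants implicit in $O(\cdot)$ and $\asymp$ may be random.

\section{Related literature}\label{sec:literature}

\subsection*{The model with parent links}
The closest work is~\cite{DMMT1}, which obtains the tail from Goldie's implicit renewal theorem~\cite{Goldie}. We borrow from it the recursion~\eqref{eq:onestep}, the monotone coupling, the backward martingale, and the use of L\'evy's zero--one law to prove positivity. All that we need of these is proved below. Knudsen and Wiuf~\cite{KW} had earlier studied recurrence of the degree chain.

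For $r=1$, Bhat, Krapivsky, Lambiotte and Redner~\cite{BKLR} derived a product formula for the integer factorial moments, and $H$ interpolates that product up to gamma factors. The sequel~\cite{DMMT2} to~\cite{DMMT1} concerns fluctuations of subgraph counts and, for $p<1/4$, of degree counts. Its Theorem~1.8 shows that the number of $q$-stars, divided by $t^{\psi(q)}$, has a positive almost sure limit when $\psi(q)>1$. This is the integer case of Propositions~\ref{prop:sums}a) and~\ref{prop:W}a). Counting vertices above a threshold requires complex exponents.

\subsection*{Other duplication models}
For $r=0$, Hermann and Pfaffelhuber~\cite{HP} found the threshold $p_c$, and Jordan~\cite{Jordan} obtained the degree law of the nontrivial component for $p<1/e$. Jacquet, Turowski and Szpankowski~\cite{JTS} proved a local power law for Jordan's limit, with an explicit constant, by Mellin transforms. Theorem~\ref{thm:exact} is the counterpart for $r>0$ and all $p<p_c$.

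Barbour and Lo~\cite{BL} treat the model without parent links and several variants. They prove null recurrence of the associated chain at criticality, and a central limit theorem for the log-degree in the transient phase. Their results concern the expected degree distribution, whereas Corollary~\ref{cor:phases} concerns a single realization. Nonlinear scaling of degree moments under duplication was noted in physics~\cite{DMS}. Log-periodic tails for a family of generating function equations from evolving networks are the subject of~\cite{FFS}.

\subsection*{Perpetuities and profiles of random trees}
The degree chain is a branching process with immigration in a random environment; see~\cite{BK} for stationary tails of such processes. The succession of a power law, a Gaussian window and a large deviation regime is known for exceedance probabilities of perpetuities~\cite{BCDZ}. Products such as~\eqref{eq:H} describe exponential functionals of L\'evy processes~\cite{MZ,PS}.

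Uniform convergence of complex martingales followed by Fourier inversion is the method of Biggins~\cite{Biggins}. It was applied to tree profiles in~\cite{CDJ,Schopp}, and the smoothing step goes back to Stone~\cite{Stone}. Indeed, $f(a)$ is the exponent of the profile of the random recursive tree at depth $(p-a)T/\gl$. These theorems do not apply directly here, because degrees in different branches of the genealogy are dependent and log-degrees are bounded below.

\section{The reset-and-growth chain}\label{sec:chain}

\subsection{The chain and its moments}
Let $B_j$ be the sum of independent $\ber(r)$ and $\bin(j,p)$ variables, and let $R(j,\cdot)$ be its law. Define
\[
 \cL\varphi(j):=\E\varphi(B_j)-\varphi(j)+(r+pj)\bigl(\varphi(j+1)-\varphi(j)\bigr),
 \qquad K_n:=I+\frac{\cL}{n+1},
\]
and $K_{m,t}:=K_m\cdots K_{t-1}$. A child of a vertex of degree $j$ has degree distributed as $B_j$. A vertex of degree $j$ in $G_n$ gains an edge with probability $(r+pj)/n$. Hence, for every $\varphi$,
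\begin{equation}\label{eq:onestep}
 \E\bigl((n+1)\nu_{n+1}\varphi-n\nu_n\varphi\mid\cF_n\bigr)=\nu_n(I+\cL)\varphi,
 \quad\text{that is,}\quad \E(\nu_{n+1}\mid\cF_n)=\nu_nK_n .
\end{equation}
Under $K_n$, the state $j$ is \emph{reset} to $B_j$ with probability $1/(n+1)$. Otherwise it increases by one with probability $(r+pj)/n$. This is a Markov transition for $j<n$, and also for $j=n$ when $n\ge m_0:=\lceil1/(1-p)\rceil$.

For a constant $L\ge2$ and complex $s$, put
\[
 \varphi_s(j):=(j+L)^s,\qquad \Lambda(j):=\log(j+L),\qquad
 \rho_s:=\cL\varphi_s-(\psi(s)-1)\varphi_s .
\]
Each $\rho_s(j)$ is entire in $s$. We have $\rho_0=0$, and the derivative at $s=0$ is $\dot\rho:=\cL\Lambda-\psi'(0)$. We also write $\bpsi(\gs):=\psi(\max\{\gs,\gk\})\ge1$.

\begin{lem}[Drift estimates]\label{lem:drift}
\leavevmode
\begin{enumeratea}
\item For $s$ in a compact set, $|\rho_s|\le C\varphi_{\re s-1}$. Moreover, $|\dot\rho|\le C\varphi_{-1/2}$, and $|\rho_s-s\dot\rho|\le C|s|^2\varphi_{-1/2}$ for $|s|\le1/4$.
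\item For $\gs\ge0$, $\eps>0$ and $t\ge n$,
\begin{equation}\label{eq:moment}
 \E(\nu_t\varphi_\gs\mid\cF_n)\le C(t/n)^{\bpsi(\gs)-1+\eps}\,\nu_n\varphi_\gs .
\end{equation}
\item If $p\ge p_c$ and $L$ is large enough, then $\cL\Lambda(j)>0$ for all $j$. If in addition $p>p_c$, then $\mu_t\varphi_{-1/2}\le Ct^{-c}$.
\end{enumeratea}
\end{lem}

\begin{proof}
a) Write $x=j+L$ and $Y=(B_j+L)/x\in[1/x,2]$. Then $\E Y=p+O(1/x)$, $\E(Y-p)^2=O(1/x)$ and $\pr(Y<p/2)\le e^{-pj/8}$. Taylor's formula gives $\E Y^s=p^s+O(1/x)$. Also $(r+pj)((1+1/x)^s-1)=ps+O(1/x)$. This proves the first bound. The other two follow from Cauchy's estimates on $|s|=1/2$.

b) Put $q=\bpsi(\gs)-1+\eps>0$. By a), $\cL\varphi_\gs\le q\varphi_\gs+C$. Thus $V=\varphi_\gs+C/q$ satisfies $\cL V\le qV$ and $V\asymp\varphi_\gs$. Now iterate~\eqref{eq:onestep}.

c) We have
\[
 \E\frac1{L+B_j}\le\int_0^1u^{L-1}(1-p+pu)^j\,du\le\int_0^1e^{-(L-1+pj)(1-u)}\,du\le\frac1{L-1+pj}.
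\]
Put $z=j/x$. Jensen's inequality gives, with $C$ independent of $L$,
\[
 \cL\Lambda(j)\ge\log(1-(1-p)z)+pz-C/x .
\]
The function $\log(1-(1-p)z)+pz$ vanishes at $0$, equals $p-\gl\ge0$ at $1$, and has second derivative at most $-(1-p)^2$. It is therefore at least $cz(1-z)\ge c\min\{j,L\}/(2x)$. So $\cL\Lambda(j)>0$ once $\min\{j,L\}\ge j_0$, with $j_0$ independent of $L$. For each $j<j_0$, we have $L\cdot\cL\Lambda(j)\to2r+(2p-1)j>0$ as $L\to\infty$. This proves the first claim.

If $p>p_c$, then $\cL\Lambda(j)\to p-\gl>0$, so $\inf\cL\Lambda>0$. By a), the entire functions $s\mapsto\cL\varphi_s(j)/\varphi_s(j)$ are bounded on $|s|\le1$, uniformly in $j$. They therefore equal $s\cL\Lambda(j)+O(|s|^2)$. Hence $\cL\varphi_{-\eps}\le-c\varphi_{-\eps}$ for some $\eps\in(0,1/2)$, and~\eqref{eq:onestep} gives the second claim.
\end{proof}

From now on $L$ is fixed as in c), and $L=2$ if $p<p_c$.

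\subsection{Coupling and concentration}
For $m_0\le m\le t$, let $\Delta(m,t)$ be the largest total variation distance between two of the laws $K_{m,t}(j,\cdot)$, $0\le j\le m$.

\begin{lem}[Coupling]\label{lem:coupling}
These laws are stochastically increasing in $j$. If $p<p_c$, then $\Delta(m,t)\le Cm^Ct^{-c}$. If $p=p_c$, then $\Delta(m,t)\to0$ as $t\to\infty$ with $\log m=o(\sqrt T)$.
\end{lem}

\begin{proof}
Run two copies with the same reset times. At a reset, use the same parent link and the same marks for the common edges. At any other step, use one uniform variable for both growth decisions. The order is preserved, and the copies stay together once they meet.

Given the reset times, the mean gap is multiplied by $p$ at a reset and by $1+p/n$ at any other step $n$. Let $Z_n$ count the resets between times $m$ and $n$. It is a sum of independent $\ber(1/(i+1))$ variables, $m\le i<n$. Markov's inequality gives
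\[
 \Delta(m,t)\le\E\min\Bigl\{1,\ \min_{m\le n\le t}3m(n/m)^pp^{Z_n}\Bigr\}.
\]
If $p<p_c$, take $n=t$ and use $\min\{1,y\}\le y^\gs$ with $0<\gs<\min\{\gk,1\}$. The resulting bound is $Cm^\gs(t/m)^{\psi(\gs)-1}$, and $\psi(\gs)<1$.

If $p=p_c$, then $(n/m)^pp^{Z_n}=\exp(-p(Z_n-\log(n/m)))$. The mean and the variance of $Z_n$ are $\log(n/m)+O(1)$. By the functional central limit theorem, $T^{-1/2}\max_n(Z_n-\log(n/m))$ converges in law to the maximum of Brownian motion on $[0,1]$, which is almost surely positive. The bound thus tends to zero.
\end{proof}

\begin{lem}[Concentration]\label{lem:conc}
Let $p\le p_c$ and $|\varphi|\le1$. Then
\[
 \E|\nu_t\varphi-\nu_mK_{m,t}\varphi|^2\le Cm^{-1/2},\qquad m\le t,
\]
with $C$ independent of $\varphi$. Moreover, $\sum_{n<t}\nu_n\cL\varphi/(n+1)$ is almost surely bounded in $t$.
\end{lem}

\begin{proof}
If $|g|\le1$ on $\{0,\dots,n\}$, then $|\nu_{n+1}g-\nu_ng|\le C(1+\deg_n(u_{n+1}))/n$. Since $\bpsi(2)\le p_c^2+2p_c<3/2$, the bound~\eqref{eq:moment} yields
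\[
 \E\var(\nu_{n+1}g\mid\cF_n)\le Cn^{-2}\mu_n\varphi_2\le Cn^{-3/2}.
\]
Summing this along the martingale $(\nu_nK_{n,t}\varphi)_{m\le n\le t}$ proves the first claim. It also shows that the martingale $\nu_t\varphi-\sum_{n<t}\nu_n\cL\varphi/(n+1)$ is bounded in $L^2$, which proves the second.
\end{proof}

\subsection{Solution of the stationary equation}
Call a sequence $(\zeta_k)_{k\ge0}$ of at most polynomial growth \emph{stationary} if $\zeta\cL\ind_{\{k\}}=0$ for all $k$. With $\zeta_{-1}=0$, this reads
\[
 (1+r+pk)\zeta_k=(r+p(k-1))\zeta_{k-1}+(\zeta R)_k .
\]
Solving for $\zeta_k$ recursively gives $\zeta=\zeta P$, where
\[
 P:=RQ,\qquad Q(j,k):=\frac{\ind_{\{k\ge j\}}}{1+r+pk}\prod_{i=j}^{k-1}\frac{r+pi}{1+r+pi}.
\]
Under every $K_n$, the odds of growth against reset in state $i$ are $(r+pi):1$. So the states from which successive resets are made form a Markov chain with kernel $P$. Let $\dS=\{0,1,\dots\}$ if $r<1$, and $\dS=\{1,2,\dots\}$ if $r=1$. Stationary sequences vanish outside $\dS$, and $P$ is a stochastic matrix on $\dS$ with positive entries.

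Write $\chi(s):=ps+r+rp^s$ and $b(s):=(\psi(s)-1)/(s-\gk)$. Both functions are entire, and $h(s)=\chi(s-1)/b(s)$ is positive on $[1,\infty)$.

\begin{lem}\label{lem:H}
Let $p\le p_c$. For all small $c_0\in(0,1)$, the function $H$ is well defined and analytic on $\re s\ge-c_0$. It is positive on $[0,\infty)$, and
\[
 H(0)=1,\qquad b(s+1)H(s+1)=\chi(s)H(s),\qquad |H(s)|\le C(1+|s|)^C|\Gamma(1+s)| .
\]
\end{lem}

\begin{proof}
We have $\chi(0)=2r$. If $\re s\ge0$ and $s\ne0$, then $|ps+r|>r\ge|rp^s|$, so $\chi(s)\ne0$. The zeros of $\chi$ in $\re s\ge-1$ form a bounded, hence finite, set. Thus $\chi$ has no zeros in $\re s\ge-c_0$ for small $c_0$. Uniformly on $\re z\ge1-c_0$, and for a constant $c_1$,
\[
 \frac z{h(z)}=\frac z{z-\gk}\cdot\frac{pz-1+p^z}{pz-p+r+rp^{z-1}}=1+\frac{c_1}z+O\bigl(|z|^{-2}+p^{\re z}\bigr).
\]
Gauss's formula $\Gamma(1+s)=\lim_N N^s\prod_{n\le N}n/(n+s)$ gives
\[
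 H(s)=\Gamma(1+s)\prod_{n\ge1}\frac{h(n)}{n}\cdot\frac{n+s}{h(n+s)} .
\]
The $n$-th factor is $1+O(n^{-2}+\min\{1/n,|s|/n^2\})$. This proves locally uniform absolute convergence, positivity and the growth bound. The functional equation follows by telescoping in~\eqref{eq:H}, since $h(N+1+s)/N\to1$.
\end{proof}

\begin{prop}\label{prop:MB}
Let $p\le p_c$. The sequence $\varpi$ is real and stationary, and
\[
 \varpi_k=\Gamma(1+\gk)H(\gk)\,k^{-1-\gk}\bigl(1+O(1/k)\bigr).
\]
If $p<p_c$, then $\sum_k\varpi_k=\Gamma(\gk)$.
\end{prop}

\begin{proof}
Put $M(s):=\Gamma(1+s)\Gamma(\gk-s)H(s)$. It is real on the real axis, so $\varpi_k$ is real. By Lemma~\ref{lem:H} and Stirling's formula, $M$ decays exponentially in vertical strips. Together with $|\Gamma(k-s)|\le\Gamma(k-\re s)$ for $\re s<k$, this justifies the contour shifts and interchanges below.

For $k>\gk+2$, move the line in~\eqref{eq:MB} to $\re s=\gk+3/2$. The pole at $\gk$ contributes $\Gamma(1+\gk)H(\gk)\Gamma(k-\gk)/k!$. The pole at $\gk+1$ and the new line contribute $O(k^{-\gk-2})$. This proves the asymptotics.

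For $0<u<1$, the binomial series gives
\[
 G(u):=\sum_{k\ge0}\varpi_k(1-u)^k=\frac1{2\pi i}\int_{\re s=-c_0}\Gamma(-s)M(s)u^s\,ds .
\]
The operator $\cL$ maps $j\mapsto(1-u)^j$ to $(1-ru)(1-pu)^j-(1+u(r+pj))(1-u)^j$. Comparing coefficients of $(1-u)^k$, we see that $\varpi$ is stationary provided that
\begin{equation}\label{eq:pantograph}
 (1-ru)G(pu)-(1+ru)G(u)+pu(1-u)G'(u)=0 .
\end{equation}
The operator on the left maps $u^s$ to $(\psi(s)-1)u^s-\chi(s)u^{s+1}$. Set $F(s):=(\psi(s)-1)\Gamma(-s)M(s)$. We have
\[
 \Gamma(-s-1)\Gamma(2+s)=-\Gamma(-s)\Gamma(1+s),\qquad (s+1-\gk)\Gamma(\gk-s-1)=-\Gamma(\gk-s).
\]
With Lemma~\ref{lem:H}, these give $F(s+1)=\chi(s)\Gamma(-s)M(s)$. Hence the left side of~\eqref{eq:pantograph} equals
\[
 \frac1{2\pi i}\int_{\re s=-c_0}\bigl(F(s)u^s-F(s+1)u^{s+1}\bigr)\,ds .
\]
In the strip $-c_0\le\re s\le1-c_0$, the only possible poles of $\Gamma(-s)M(s)$ are $0$ and $\gk$. They are cancelled by the zeros of $\psi-1$. At $p=p_c$, both the pole and the zero are double. So $F$ is analytic in the strip, and the integral vanishes.

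Finally, let $\gk>0$. Moving the line in the formula for $G$ just past $0$ gives $G(0+)=M(0)=\Gamma(\gk)$. Since $\varpi$ is summable, this is $\sum_k\varpi_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{ssec:pf-exact}
The matrices $K_n$ commute with $\cL$, so
\[
 \mu_{t+1}-\mu_t=\frac{(\mu_{m_0}\cL)K_{m_0,t}}{t+1}.
\]
The signed measure $\mu_{m_0}\cL$ has total mass zero and is supported on $\{0,\dots,m_0\}$. By Lemma~\ref{lem:coupling}, $\mu_t$ converges in total variation to a law $\mu_\infty$, at rate $O(t^{-c})$.

The function $\cL\ind_{\{k\}}$ is bounded, so $(t+1)(\mu_{t+1}(k)-\mu_t(k))\to\mu_\infty\cL\ind_{\{k\}}$. The limit must vanish because $\sum1/t$ diverges. Thus $\mu_\infty$ is stationary, and $P^n(j,\cdot)\to\mu_\infty$ for all $j\in\dS$. Proposition~\ref{prop:MB} and dominated convergence give
\[
 \varpi=\varpi P^n\longrightarrow\Gamma(\gk)\mu_\infty .
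\]
This proves the formula for $\mu_\infty$ and its asymptotics.

For $|\varphi|\le1$ we have $|\nu_mK_{m,t}\varphi-\mu_t\varphi|\le2\Delta(m,t)$. Take $m$ to be a small power of $t$ in Lemmas~\ref{lem:coupling} and~\ref{lem:conc}. This gives, uniformly in $\varphi$,
\begin{equation}\label{eq:rate}
 \E|\nu_t\varphi-\mu_\infty\varphi|\le Ct^{-c}.
\end{equation}
Hence $N_{>k}(t)/t$ converges almost surely along $t_i:=\lfloor e^{\sqrt i}\rfloor$. Since $N_{>k}(t)$ is nondecreasing in $t$ and $t_{i+1}/t_i\to1$, it converges along all $t$.\qed

\medskip
We record two consequences for later use. For $\re s<\gk+1$, define the analytic function $\beta(s):=\mu_\infty\rho_s$.

\begin{lem}\label{lem:beta}
Let $p<p_c$. For each $\gs<\gk$, we have $\E\sum_j\varphi_\gs(j)|\nu_t(j)-\mu_\infty(j)|\le Ct^{-c}$. Moreover, $\beta(\gk)=\gk a_*C_{p,r}$.
\end{lem}

\begin{proof}
Choose $\gs'$ with $\max\{\gs,0\}<\gs'<\gk$, and a small $\eta>0$. By~\eqref{eq:rate}, the terms $j\le t^\eta$ contribute $O(t^{\eta(1+\gk)-c})$. The other terms contribute at most $t^{-\eta(\gs'-\gs)}(\mu_t+\mu_\infty)\varphi_{\gs'}$. Here $\mu_\infty\varphi_{\gs'}<\infty$, and $\mu_t\varphi_{\gs'}=O(t^\eps)$ for every $\eps>0$ by~\eqref{eq:moment}. This proves the first claim.

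It follows that $\mu_t\varphi_\gs$ and $\mu_t\cL\varphi_\gs$ converge, so $\mu_\infty\cL\varphi_\gs=0$ as above. In other words, $\beta(\gs)=(1-\psi(\gs))\mu_\infty\varphi_\gs$. As $\gs\uparrow\gk$, we have $1-\psi(\gs)\sim a_*(\gk-\gs)$, and Theorem~\ref{thm:exact} gives $\mu_\infty\varphi_\gs\sim\gk C_{p,r}/(\gk-\gs)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}\label{ssec:pf-critical}
Here $\gl=p$, $\psi(s)-1\sim p^2s^2/2$ as $s\to0$, and $\dot\rho=\cL\Lambda>0$. Proposition~\ref{prop:MB} gives $\varpi_k=1/k+O(k^{-2})$. Fix $k$ and put $\varphi:=\ind_{[0,k]}$.

We use Karamata's theorem and the monotone density theorem~\cite[Theorems 1.7.1 and 1.7.2]{BGT} in the following form. If $A$ is nondecreasing and $\int_0^\infty e^{-q\tau}dA(\tau)\sim cq^{-1/2}$ as $q\downarrow0$, then $A(\tau)\sim2c\sqrt{\tau/\pi}$. If $g$ is monotone and $\tau^{-1/2}\int_0^\tau g\to2c$, then $\sqrt\tau g(\tau)\to c$.

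\smallskip
\emph{Step 1: occupation bounds.} For $m_0\le m<t$, define the measure
\[
 \cO_{m,t}:=\sum_{n=m}^{t-1}\frac{K_{m,n}(0,\cdot)}{n+1},\qquad\text{so that}\qquad \cO_{m,t}\cL g=K_{m,t}g(0)-g(0).
\]
Differentiate $\cL\varphi_s=(\psi(s)-1)\varphi_s+\rho_s$ twice at $s=0$. By Lemma~\ref{lem:drift}a), $\cL(\Lambda^2)$ is bounded. Hence $K_{m,t}\Lambda^2(0)\le CT$, and so $\cO_{m,t}\dot\rho\le K_{m,t}\Lambda(0)\le C\sqrt T$. As $\dot\rho>0$, each finite set has $\cO_{m,t}$-measure $O(\sqrt T)$. For $\gs<0$, we have $\cL\varphi_\gs\ge c\varphi_\gs$ outside a finite set, while $|\cO_{m,t}\cL\varphi_\gs|\le1$. Therefore
\begin{equation}\label{eq:occ}
 \cO_{m,t}\varphi_\gs\le C_\gs\sqrt T\qquad\text{for all }\gs<0,
\end{equation}
uniformly in $m$.

\smallskip
\emph{Step 2: monotonicity.} We have $\cL g(0)=2r(g(1)-g(0))$. Commutation and Lemma~\ref{lem:coupling} give
\[
 K_{m,t+1}\varphi(0)-K_{m,t}\varphi(0)=\frac{2r}{t+1}\bigl(K_{m,t}\varphi(1)-K_{m,t}\varphi(0)\bigr)\le0 .
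\]
With $t':=\lfloor\sqrt t\rfloor$, it follows that
\begin{equation}\label{eq:sup}
 \max_{j\le t'}K_{t',t}\varphi(j)=K_{t',t}\varphi(0)\le CT^{-1}\cO_{t',t}\varphi\le CT^{-1/2}.
\end{equation}

\smallskip
\emph{Step 3: the normalization.} Write $\tilde\mu_n:=K_{m_0,n}(0,\cdot)$ and $\cO_t:=\cO_{m_0,t}$. Let $s\in(-1/4,0)$ and $q:=\psi(s)-1>0$. Then
\[
 \tilde\mu_{n+1}\varphi_s=\Bigl(1+\frac q{n+1}\Bigr)\tilde\mu_n\varphi_s+\frac{\tilde\mu_n\rho_s}{n+1}.
\]
Divide by $\Pi_n:=\prod_{i=m_0}^{n}(1+q/(i+1))$ and sum. Since $\tilde\mu_n\varphi_s\le1$ and $\Pi_n\to\infty$,
\[
 0=L^s+\sum_{n\ge m_0}\frac{\tilde\mu_n\rho_s}{(n+1)\Pi_n}.
\]
We have $\Pi_n=n^q(1+O(q))$ uniformly in $n$. By Lemma~\ref{lem:drift}a), \eqref{eq:occ} and partial summation, replacing $\rho_s$ by $s\dot\rho$ changes the sum by $O(s^2q^{-1/2})=O(|s|)$. Thus, as $s\uparrow0$,
\[
 \sum_{n\ge m_0}n^{-q}\,\frac{\tilde\mu_n\dot\rho}{n+1}\sim\frac1{|s|}\sim\frac p{\sqrt{2q}}.
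\]
Karamata's theorem gives $\cO_t\dot\rho\sim p\sqrt{2T/\pi}$.

\smallskip
\emph{Step 4: identification of the limit.} Let $\zeta$ be a pointwise limit of $\cO_t/\sqrt T$ along a subsequence. By~\eqref{eq:occ}, the convergence extends to every function that is $O(\varphi_\gs)$ for some $\gs<0$. Hence $\zeta$ is stationary, $\zeta\cL\varphi_s=0$ for all $s<0$, and $\zeta\dot\rho=p\sqrt{2/\pi}$.

In particular $\zeta\ne0$, so $\zeta=\zeta P$ is positive on $\dS$. Therefore $\cO_t(j)\to\infty$ for $j\in\dS$. But $\cO_t(j)$ is the mean number of resets made from $j$ before time $t$. So $P$ is recurrent, and its nonnegative invariant measures are proportional. Since $\varpi_j>0$ for large $j$, the sequence $\varpi+C\zeta$ is nonnegative for large $C$. It follows that $\varpi$ is a positive multiple of $\zeta$. This proves the claim about the signs of $\varpi$.

We now have $(\psi(s)-1)\varpi\varphi_s+\varpi\rho_s=0$ for $s<0$. As $s\uparrow0$, $\varpi\varphi_s\sim-1/s$ and $\varpi\rho_s=s\varpi\dot\rho+O(s^2)$. Hence $\varpi\dot\rho=p^2/2$, and $\zeta=2c_*\varpi$. The limit does not depend on the subsequence. By Step~2 and the monotone density theorem,
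\[
 \sqrt T\,\tilde\mu_t\varphi\longrightarrow c_*\varpi\varphi .
\]

\smallskip
\emph{Step 5: almost sure convergence.} Take $m=\lceil T^{10}\rceil$. Lemma~\ref{lem:coupling} and~\eqref{eq:sup} give the deterministic bound
\[
 |\nu_mK_{m,t}\varphi-\tilde\mu_t\varphi|\le C\Delta(m,t')\,T^{-1/2}=o(T^{-1/2}).
\]
By Lemma~\ref{lem:conc}, $\pr(|\nu_t\varphi-\nu_mK_{m,t}\varphi|>1/T)\le CT^{-3}$. This is summable along $t_i=\lfloor e^{\sqrt i}\rfloor$, so $\sqrt T\nu_t\varphi\to c_*\varpi\varphi$ almost surely along that sequence. Now $\nu_t\varphi=1-N_{>k}(t)/t$, the count $N_{>k}(t)$ is nondecreasing, and $t_{i+1}/t_i=1+O(1/\log t_i)$. Interpolation therefore costs only $O(1/T)$. Taking differences in $k$ completes the proof.\qed

\begin{lem}\label{lem:loctime}
Let $p=p_c$. Almost surely, as $\tau\to\infty$,
\[
 \int_0^\tau\nu_{e^v}\varphi_{-1/4}\,dv=O(\sqrt\tau),\qquad
 A(\tau):=\int_0^\tau\nu_{e^v}\dot\rho\,dv\sim p\sqrt{2\tau/\pi}.
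\]
\end{lem}

\begin{proof}
The measure $\int_0^\tau\nu_{e^v}dv$ differs from $\sum_{n<e^\tau}\nu_n/(n+1)$ by $O(1)$ in total variation. By Theorem~\ref{thm:critical}, after division by $\sqrt\tau$ it converges pointwise to $2c_*\varpi$. By Lemma~\ref{lem:conc}, it integrates the bounded function $\cL\varphi_{-1/4}$ to $O(1)$. Since $\cL\varphi_{-1/4}\ge c\varphi_{-1/4}$ outside a finite set, the first claim follows. The convergence then extends to $\dot\rho=O(\varphi_{-1/2})$, and $2c_*\varpi\dot\rho=p\sqrt{2/\pi}$.
\end{proof}

\section{Complex power sums of the degrees}\label{sec:sums}

\subsection{A pathwise representation}
For real $t\ge1$ and complex $s$, define
\[
 S_t(s):=t\,\nu_t\varphi_s,\qquad
 \cE_t(s):=S_t(s)-L^s-\int_1^t\nu_u(I+\cL)\varphi_s\,du .
\]
At integer times, $S_t(s)=\sum_{v\le t}x_v^s$ with $x_v:=\deg_t(v)+L$, and $\cE_t(s)$ is a martingale by~\eqref{eq:onestep}. Note that $\cE_t(0)=0$. The difference $S_t-\cE_t$ is absolutely continuous in $t$, with derivative $\psi(s)S_t(s)/t+\nu_t\rho_s$. Solving this linear equation gives
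\begin{equation}\label{eq:duhamel}
 S_t(s)=t^{\psi(s)}\bigl(V_t(s)+U_t(s)\bigr)+\cE_t(s),
\end{equation}
where
\[
 V_t(s):=L^s+\psi(s)\int_1^tu^{-\psi(s)-1}\cE_u(s)\,du,\qquad
 U_t(s):=\int_1^tu^{-\psi(s)}\nu_u\rho_s\,du .
\]
We will use the identities
\begin{equation}\label{eq:repsi}
 \re\psi(\gs+i\theta)=\psi(\gs)-p^\gs(1-\cos\gl\theta),\qquad
 \psi(s+i\omega l)=\psi(s)+ip\omega l\quad(l\in\dZ).
\end{equation}
Given $\gs_0$, $\eta$ and $\Theta$, let $\cD$ denote the rectangle $\{s:|\re s-\gs_0|\le\eta,\ |\im s|\le\Theta\}$.

\begin{lem}[Noise bound]\label{lem:noise}
For each $\gs_0\ge\gk$ there are $\delta,\eta>0$ such that, for every $\Theta$,
\[
 \E\sup_{t\ge1}\sup_{s\in\cD}\ t^{2\delta-\psi(\gs_0)}|\cE_t(s)|<\infty .
\]
\end{lem}

\begin{proof}
Put $\gs:=\gs_0+2\eta$. For a vertex $u$ of $G_n$, let $D_u:=x_u^\gs+\sum_{v\sim u}x_v^{\gs-1}$. If $s$ lies in the $\eta$-neighborhood $\cD'$ of $\cD$, then $|S_{n+1}(s)-S_n(s)|\le CD_{u_{n+1}}$. We claim that, for small $\eta$ and $\delta$,
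\begin{equation}\label{eq:D2}
 \E D_{u_{n+1}}^2\le Cn^{2\psi(\gs_0)-6\delta-1}.
\end{equation}

Suppose first that $\gs_0\ge1$. By Cauchy--Schwarz and $x_ux_v^{2\gs-2}\le x_u^{2\gs-1}+x_v^{2\gs-1}$,
\begin{equation}\label{eq:D2cond}
 \E(D_{u_{n+1}}^2\mid\cF_n)\le\frac2n\sum_u\Bigl(x_u^{2\gs}+\sum_{v\sim u}x_ux_v^{2\gs-2}\Bigr)\le6\,\nu_n\varphi_{2\gs}.
\end{equation}
Since $\psi(2\gs_0)<2\psi(\gs_0)$, the claim follows from~\eqref{eq:moment}.

If $\gs_0<1$, take $\eta$ so small that $\gs\le1$. Let $X_n:=\max_vx_v\le n+L$. Then $D_u\le2X_n$ and $\sum_uD_u\le2S_n(\gs)$, so $\E D_{u_{n+1}}^2\le4\E(X_n\nu_n\varphi_\gs)$. For $\eps>0$ and large $q$, \eqref{eq:moment} gives
\[
 \pr(X_n>n^{p+\eps})\le n^{-q(p+\eps)}\E S_n(q)=O(n^{-2}).
\]
Thus $\E D_{u_{n+1}}^2\le Cn^{p+\psi(\gs)-1+2\eps}$. The claim follows because $p<1\le\psi(\gs_0)$.

For $n\le t<n+1$, we also have $|\cE_t(s)-\cE_n(s)|\le|\nu_n\cL\varphi_s|\le C\E(D_{u_{n+1}}\mid\cF_n)$. Doob's inequality and~\eqref{eq:D2} now give
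\[
 \E\sup_{t\le2^m}|\cE_t(s)|^2\le C2^{m(2\psi(\gs_0)-6\delta)},\qquad s\in\cD'.
\]
Since $\cE_t$ is entire, $\sup_{\cD}|\cE_t|^2$ is at most a constant times the area integral of $|\cE_t|^2$ over $\cD'$. So the same bound holds with $\sup_{s\in\cD}$ inside the expectation. Summing over dyadic ranges of $t$ proves the lemma.
\end{proof}

\subsection{Almost sure asymptotics}

\begin{prop}\label{prop:sums}
For each $\gs_0\ge\gk$ there are $\delta,\eta>0$ such that almost surely, for every $\Theta$, the following hold.
\begin{enumeratea}
\item Let $\gs_0>\gk$. Uniformly on $\cD$,
\[
 S_t(s)=O\bigl(t^{\re\psi(s)}+t^{\psi(\gs_0)-\delta}\bigr).
\]
There is a continuous function $W$ on $\cD_+:=\{s\in\cD:\re\psi(s)>\psi(\gs_0)-\delta/2\}$ such that, uniformly there,
\[
 t^{-\psi(s)}S_t(s)=W(s)+O(t^{-\delta/2}).
\]
The convergence also holds in $L^1$, and $\cD_+$ contains $[\gs_0-\eta,\gs_0+\eta]$.
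\item Let $\gs_0=\gk$ and $p<p_c$. Uniformly on $\cD$,
\[
 S_t(s)=\beta(s)\,\frac{t^{\psi(s)}-t}{\psi(s)-1}+O\bigl(t^{\re\psi(s)}+t^{1-\delta}\bigr).
\]
\item Let $\gs_0=\gk$ and $p\ge p_c$. For every real $\theta$,
\begin{equation}\label{eq:cf}
 e^{-i\theta a_*\sqrt T}\,\frac{S_t(i\theta/\sqrt T)}t\longrightarrow
 \begin{cases}\E e^{i\theta\gl|\cN|}&\text{if }p=p_c,\\ \E e^{i\theta\gl\cN}&\text{if }p>p_c.\end{cases}
\end{equation}
Suppose next that $\gs\to0$ and $\gs\sqrt T\to\infty$, and let $s=\gs(1+i\theta)$. Uniformly for $|\theta|\le\Theta$,
\begin{equation}\label{eq:moderate}
 |S_t(s)|\le Ct^{\psi(\gs)}\bigl(e^{-c\gs^2\theta^2T}+t^{-\delta}\bigr).
\end{equation}
If also $\theta\to0$, then $t^{-\psi(s)}S_t(s)\to C_{p,r}$.
\end{enumeratea}
\end{prop}

\begin{proof}
Put $\gamma:=\psi(\gs_0)-\delta$. Call a family $F_u(s)$, analytic in $s$, \emph{small} if
\[
 Z:=\int_1^\infty u^{-\gamma}\sup_{s\in\cD}|F_u(s)|\,du
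\]
has finite mean. For a small family and $s\in\cD$,
\begin{equation}\label{eq:small}
\begin{split}
 \Bigl|t^{\psi(s)}\int_1^tu^{-\psi(s)}F_u(s)\,du\Bigr|&\le Z\max\{t^{\re\psi(s)},t^\gamma\},\\
 \Bigl|\int_t^\infty u^{-\psi(s)}F_u(s)\,du\Bigr|&\le Zt^{\gamma-\re\psi(s)}\qquad\text{if }\re\psi(s)\ge\gamma .
\end{split}
\end{equation}
By Lemma~\ref{lem:noise}, $\cE_t=O(t^\gamma)$ with an integrable constant, and the family $\psi(s)\cE_u(s)/u$ is small. This remains true if $\delta$ or $\eta$ is decreased. We take $\eta\le1/4$. It suffices to consider integer $\Theta$.

a) By Lemma~\ref{lem:drift}, $\E\sup_{\cD}|\nu_u\rho_s|\le Cu^{\bpsi(\gs_0-1/2)-1+\eps}$, and $\bpsi(\gs_0-1/2)<\psi(\gs_0)$. So $\nu_u\rho_s$ is small once $\delta$ is small enough. Then decrease $\eta$ until $\cD_+\supset[\gs_0-\eta,\gs_0+\eta]$. The claims follow from~\eqref{eq:duhamel} and~\eqref{eq:small}, with $W:=V_\infty+U_\infty$.

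b) By Lemma~\ref{lem:beta}, the family $\nu_u\rho_s-\beta(s)$ is small for small $\delta$. The remaining part of $t^{\psi(s)}U_t(s)$ is $\beta(s)t^{\psi(s)}\int_1^tu^{-\psi(s)}du$, which is the stated main term.

c) By~\eqref{eq:small}, the analytic functions $V_t$ are bounded on a disc about $0$, uniformly in $t$. Since $V_t(0)=1$, we get $V_t(s)=1+O(|s|)$ there.

If $p>p_c$, then $\nu_u\rho_s$ is small by Lemma~\ref{lem:drift}c), and in the same way $U_t(s)=O(|s|)$. Thus $S_t(s)=t^{\psi(s)}(1+O(|s|))+O(t^{1-\delta})$ near $0$. All the claims follow from~\eqref{eq:repsi} and Taylor's formula for $\psi$.

Let $p=p_c$, and write $q=\psi(s)-1$. By Lemma~\ref{lem:drift}a),
\[
 U_t(s)=s\int_0^Te^{-q\tau}dA(\tau)+O\Bigl(|s|^2\int_0^Te^{-\tau\re q}\,\nu_{e^\tau}\varphi_{-1/4}\,d\tau\Bigr).
\]
For $s=i\theta/\sqrt T$, substitute $\tau=Tv$ and apply Lemma~\ref{lem:loctime}. This gives
\[
 \frac{S_t(s)}t\longrightarrow e^{z^2/2}\Bigl(1+z\int_0^1\frac{e^{-z^2v/2}}{\sqrt{2\pi v}}\,dv\Bigr),\qquad z=i\theta p .
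\]
For real $z$ the right side is $2e^{z^2/2}\pr(\cN\le z)=\E e^{z|\cN|}$. By analyticity it equals $\E e^{z|\cN|}$ for all $z$, which proves~\eqref{eq:cf}.

Now let $s=\gs(1+i\theta)$. If $|\theta|\le1/2$, then $\re q\ge p^2\gs^2/4$ for small $\gs$, so $U_t(s)=O(1)$ by Lemma~\ref{lem:loctime}. If $\theta\to0$, the substitution $\tau=v/\gs^2$ gives
\[
 U_t(s)\longrightarrow\int_0^\infty e^{-p^2v/2}\frac{p}{\sqrt{2\pi v}}\,dv=1,
\]
and hence $t^{-\psi(s)}S_t(s)\to2$. If $1/2\le|\theta|\le\Theta$, then
\[
 |t^{\psi(s)}U_t(s)|\le C\gs\sqrt T\max\{t^{\re\psi(s)},t\}\le Ct^{\psi(\gs)}e^{-c\gs^2T}.
\]
Together these bounds prove~\eqref{eq:moderate}, with $c$ depending on $\Theta$.
\end{proof}

Countably many of the open intervals $(\gs_0-\eta,\gs_0+\eta)$ cover $(\gk,\infty)$. So, on one event of probability one, $W$ is defined and continuous near every point $\gs+i\omega l$ with $\gs>\gk$ and $l\in\dZ$.

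\subsection{Positivity and nondegeneracy of the limit}

\begin{prop}\label{prop:W}
\leavevmode
\begin{enumeratea}
\item Almost surely, $W(\gs)>0$ for all $\gs>\gk$.
\item For each $\gs>\gk$ and $l\in\dZ$, the random variable $W(\gs+i\omega l)$ is unbounded.
\end{enumeratea}
\end{prop}

\begin{proof}
a) First fix $\gs>\max\{1,\gk\}$. Let $Y_t:=\sum_v\deg_t(v)^\gs\le S_t(\gs)$ and $\Pi_t:=\prod_{n<t}(1+\psi(\gs)/n)\asymp t^{\psi(\gs)}$. Convexity gives $\E B_j^\gs\ge p^\gs j^\gs$ and $pj((j+1)^\gs-j^\gs)\ge p\gs j^\gs$. Hence $Y_t/\Pi_t$ is a submartingale.

The increments of $Y$ are at most $CD_{u_{t+1}}$, and~\eqref{eq:D2cond} holds for every $\gs\ge1$. By~\eqref{eq:moment}, the martingale part of $Y_t/\Pi_t$ after time $n$ has conditional variance at most
\[
 C\sum_{t\ge n}t^{-2\psi(\gs)}(t/n)^{\psi(2\gs)-1+\eps}\,\nu_n\varphi_{2\gs}
 \le C\frac{S_n(2\gs)}{\Pi_n^2}\le C\frac{S_n(\gs)^2}{\Pi_n^2}.
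\]
Parent links alone ensure that $Y_n\ge rn$ for all large $n$, and then $S_n(\gs)\le CY_n$. For such $n$, Cantelli's inequality shows that the limit of the martingale part exceeds $-Y_n/(2\Pi_n)$ with conditional probability at least a fixed $c>0$. Thus $\pr(W(\gs)>0\mid\cF_n)\ge c$ eventually. By L\'evy's zero--one law, $W(\gs)>0$ almost surely.

The set of zeros of $W$ in $(\gk,\infty)$ is relatively closed, and we show that it is open. If $W(\gs)=0$, then $S_t(\gs)=O(t^{\psi(\gs)-\delta/2})$ by Proposition~\ref{prop:sums}a). For real $\eps$ close to $0$, Cauchy--Schwarz gives
\[
 S_t(\gs+\eps)^2\le S_t(\gs)S_t(\gs+2\eps)=O\bigl(t^{\psi(\gs)+\psi(\gs+2\eps)-\delta/2}\bigr)=o\bigl(t^{2\psi(\gs+\eps)}\bigr),
\]
so $W(\gs+\eps)=0$. The zero set is therefore empty or the whole interval. The first part of the proof excludes the second case.

b) Let $s=\gs+i\omega l$ and $\gs':=\max\{\gs-1,0\}$, so that $\bpsi(\gs')<\psi(\gs)=\re\psi(s)$. By~\eqref{eq:onestep},
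\[
 \E(S_{t+1}(s)\mid\cF_t)=(1+\psi(s)/t)S_t(s)+\nu_t\rho_s .
\]
Iterate from time $n$, and use $|\rho_s|\le C\varphi_{\gs'}$, \eqref{eq:moment} and the $L^1$ convergence. This gives, with deterministic constants,
\[
 \E(W(s)\mid\cF_n)=n^{-\psi(s)}\bigl((1+O(1/n))S_n(s)+O(S_n(\gs'))\bigr).
\]
With positive probability $G_n$ is complete. On that event the right side has modulus $(1+o(1))n^{1+\gs-\psi(\gs)}$, which tends to infinity with $n$.
\end{proof}

For $\gs>\gk$, consider the measures $t^{-\psi(\gs)}\sum_{v\le t}x_v^\gs\,\delta_{\log(x_v/t^p)}$ on the circle $\dR/\gl\dZ$. By~\eqref{eq:repsi}, their Fourier coefficients are $t^{-\psi(s)}S_t(s)$ with $s=\gs+i\omega l$. They therefore converge weakly. We regard the limit as a $\gl$-periodic measure $\cW_\gs$ on $\dR$, so that
\[
 \int_{[0,\gl)}e^{i\omega lz}\,\cW_\gs(dz)=W(\gs+i\omega l).
\]
For $\alpha\in(a_*,p)$ and $\gs=\gs(\alpha)$, define
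\begin{equation}\label{eq:Psi}
 \Psi_\alpha(\vartheta):=\frac1{\sqrt{2\pi p^\gs}}\int_{(\vartheta,\infty)}e^{-\gs(z-\vartheta)}\,\cW_\gs(dz).
\end{equation}
This function is $\gl$-periodic, and it is continuous except at atoms of $\cW_\gs$. The integral lies between $p^\gs W(\gs)/(1-p^\gs)$ and $W(\gs)/(1-p^\gs)$. Also,
\[
 \int_0^\gl e^{i\omega l\vartheta}\Psi_\alpha(\vartheta)\,d\vartheta=\frac{W(\gs+i\omega l)}{(\gs+i\omega l)\sqrt{2\pi p^\gs}} .
\]
Proposition~\ref{prop:W}, used with $l=0$ and $l=1$, now gives all the properties of $\Psi_\alpha$ listed in Theorem~\ref{thm:main}.

\section{From power sums to the degree tail}\label{sec:tail}

\subsection{A smoothing criterion}
Let $\cG$ be the space of Schwartz functions $g$ whose Fourier transform $\hat g(\theta):=\int g(z)e^{-i\theta z}dz$ has compact support.

\begin{lem}\label{lem:smooth}
Let $\fm_n$ be finite measures on $\dR$, and let $\fm$ be a locally finite periodic measure. Suppose that for each $g\in\cG$,
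\[
 \sup_n\sup_{z\in\dR}|\fm_n(g(\cdot-z))|<\infty\qquad\text{and}\qquad \fm_ng\to\fm g .
\]
If $\gs_n\to\gs>0$, then all limit points of $\int_{(0,\infty)}e^{-\gs_nz}\fm_n(dz)$ lie between $\int_{(0,\infty)}e^{-\gs z}\fm(dz)$ and $\int_{[0,\infty)}e^{-\gs z}\fm(dz)$.
\end{lem}

\begin{proof}
The space $\cG$ contains a nonnegative function that is at least $1$ on $[0,1]$. Hence $\fm_n([z,z+1])\le C$ for all $n$ and $z$, and so $|\fm_ng|\le C\sup_z(1+z^2)|g(z)|$ for every $g$. Since $\cG$ is dense in the Schwartz space, $\fm_n\to\fm$ vaguely. The contribution of large $z$ to the integrals is uniformly small, and the portmanteau theorem completes the proof.
\end{proof}

The rest of the argument is deterministic. We work on the event of probability one constructed in Section~\ref{sec:sums}, along a sequence $(t,k)$ as in Theorem~\ref{thm:main}.

Put $y:=\log(k+L)$. We may replace $a$ by $y/T$, also in~\eqref{eq:w}. Indeed, this changes $Tf(a)$ by $O(1/k)$, and it changes $w=O(\sqrt T)$ by $O(1/(k\sqrt T))$. Both formulas in the theorem thus change by a factor $1+o(1)$. Passing to a subsequence, we may also assume that $w\to w_0\in[-\infty,\infty]$ and that $y-pT\to\vartheta$ modulo $\gl$.

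For $\gs>0$, let $\fm^\gs:=\sum_{v\le t}x_v^\gs\,\delta_{\log x_v-y}$. Then
\begin{equation}\label{eq:count}
 N_{>k}(t)=e^{-\gs y}\int_{(0,\infty)}e^{-\gs z}\,\fm^\gs(dz),
\end{equation}
and for $g\in\cG$,
\begin{equation}\label{eq:fourier}
 \fm^\gs g=\frac1{2\pi}\int\hat g(\theta)\,e^{-i\theta y}\,S_t(\gs+i\theta)\,d\theta .
\end{equation}
Translating $g$ amounts to changing $y$ in~\eqref{eq:fourier}.

\subsection{Proof of Theorem~\ref{thm:main}\textup{(b)}}\label{ssec:pf-b}
Take $\gs=\gs(a)$, which tends to $\gs_\alpha:=\gs(\alpha)>\gk$. By Proposition~\ref{prop:sums}a) and~\eqref{eq:repsi}, on the support of $\hat g$ we have
\[
 t^{-\psi(\gs)}|S_t(\gs+i\theta)|\le C\bigl(e^{-cT\dist(\theta,\omega\dZ)^2}+t^{-\delta/2}\bigr).
\]
In particular, the measures $\sqrt{2\pi\psi''(\gs)T}\,t^{-\psi(\gs)}\fm^\gs$ satisfy the boundedness hypothesis of Lemma~\ref{lem:smooth}. Let $\theta=\omega l+v/\sqrt T$ with $l$ and $v$ fixed. Since $y=\psi'(\gs)T$, Taylor's formula gives
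\[
 e^{-i\theta y}\,t^{-\psi(\gs)}S_t(\gs+i\theta)\longrightarrow W(\gs_\alpha+i\omega l)\,e^{-i\omega l\vartheta}\,e^{-\psi''(\gs_\alpha)v^2/2}.
\]
Only finitely many $l$ matter. Dominated convergence in~\eqref{eq:fourier}, followed by Poisson summation, yields
\begin{equation}\label{eq:laplace}
\begin{split}
 \sqrt{2\pi\psi''(\gs)T}\;t^{-\psi(\gs)}\,\fm^\gs g
 &\longrightarrow\sum_{l\in\dZ}\hat g(\omega l)\,e^{-i\omega l\vartheta}\,W(\gs_\alpha+i\omega l)\\
 &=\gl\int g(z-\vartheta)\,\cW_{\gs_\alpha}(dz).
\end{split}
\end{equation}
We have $\psi''(\gs)=\gl^2p^\gs$ and $e^{-\gs y}t^{\psi(\gs)}=t^{f(a)}$. By Lemma~\ref{lem:smooth} and~\eqref{eq:count}, every limit point of $\sqrt T\,t^{-f(a)}N_{>k}(t)$ lies in $[\Psi_\alpha(\vartheta),\Psi_\alpha(\vartheta-)]$. This proves the asymptotic formula. Every sequence has a subsequence along which the phase converges, so it also proves the two-sided bound.\qed

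\subsection{Proof of Theorem~\ref{thm:main}\textup{(a)}}\label{ssec:pf-a}
The quantity $(y-a_*T)/(\varsigma\sqrt T)$ has the same limit $w_0$ as $w$. If $w_0<\infty$, we must show that
\begin{equation}\label{eq:goal1}
 e^{\gk y}N_{>k}(t)/t\longrightarrow C_{p,r}\bPhi(w_0).
\end{equation}
If $w_0=\infty$, then $\alpha=a_*$, and $\eps:=\gs(a)-\gk$ satisfies $\eps\to0$ and $w\sim\eps\varsigma\sqrt T$. We have $te^{-\gk y}e^{-w^2/2}=t^{f(a)}$ and $\bPhi(w)\sim e^{-w^2/2}/(\sqrt{2\pi}w)$. So in this case we must show that
\begin{equation}\label{eq:goal2}
 \sqrt{2\pi}\,w\,t^{-f(a)}N_{>k}(t)\longrightarrow C_{p,r}.
\end{equation}

\emph{Case 1: $p<p_c$ and $w_0<\infty$.} Take $\gs=\gk$. By~\eqref{eq:repsi}, $\psi(\gk+i\theta)=1$ only for $\theta=0$, where $\psi(\gk+i\theta)-1\sim ia_*\theta$. By Lemma~\ref{lem:beta},
\[
 \frac{\hat g(\theta)\beta(\gk+i\theta)}{\psi(\gk+i\theta)-1}=\gk C_{p,r}\,\hat g(0)\,\frac{e^{-\theta^2/2}}{i\theta}+g_1(\theta)
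\]
with $g_1\in L^1(\dR)$. Moreover, $t^{\psi(\gk+i\theta)-1}=\E e^{i\theta X}$, where $X:=pT-\gl\,\mathrm{Poisson}(p^\gk T)$ has mean $a_*T$ and variance $\varsigma^2T$.

Insert Proposition~\ref{prop:sums}b) into~\eqref{eq:fourier}. Its error term contributes $O(t/\sqrt T)$. With $\cN$ independent of $X$, the inversion formula for distribution functions gives
\[
\begin{split}
 \frac{\fm^\gk g}t&=\gk C_{p,r}\,\hat g(0)\bigl(\pr(X+\cN>y)-\pr(\cN>y)\bigr)\\
 &\qquad+\frac1{2\pi}\int g_1(\theta)e^{-i\theta y}\bigl(\E e^{i\theta X}-1\bigr)\,d\theta+O(T^{-1/2}).
\end{split}
\]
The right side is bounded uniformly in $y\in\dR$. Along our sequence $y\to\infty$, and $\E e^{i\theta X}\to0$ for $\theta\notin\omega\dZ$. So the integral tends to zero, by dominated convergence and the Riemann--Lebesgue lemma. By the central limit theorem, $\fm^\gk g/t\to\gk C_{p,r}\bPhi(w_0)\int g$. Lemma~\ref{lem:smooth} and~\eqref{eq:count} give~\eqref{eq:goal1}.

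\smallskip
\emph{Case 2: $p<p_c$ and $w_0=\infty$.} Take $\gs=\gs(a)=\gk+\eps$, and let $s=\gs+i\theta$ with $\theta$ in the support of $\hat g$. The only zero of $\psi-1$ on $\re s=\gk$ is simple, so $|\psi(s)-1|\ge c(\eps+|\theta|)$. Also $t^{1-\psi(\gs)}\le e^{-a_*\eps T}\le e^{-\sqrt T}$ eventually. Proposition~\ref{prop:sums}b) therefore gives
\[
 \eps\,t^{-\psi(\gs)}|S_t(s)|\le C\bigl(e^{-cT\dist(\theta,\omega\dZ)^2}+e^{-\sqrt T}\bigr).
\]
Let $\theta=\omega l+v/\sqrt T$ with $l$ and $v$ fixed. Since $\eps\sqrt T\to\infty$, the quantity $\eps\,t^{-\psi(s)}S_t(s)$ tends to $\beta(\gk)/a_*=\gk C_{p,r}$ if $l=0$, and to $0$ otherwise. The computation leading to~\eqref{eq:laplace} now yields
\[
 \eps\varsigma\sqrt{2\pi T}\;t^{-\psi(\gs)}\,\fm^\gs g\longrightarrow\gk C_{p,r}\int g .
\]
Lemma~\ref{lem:smooth} and~\eqref{eq:count} give~\eqref{eq:goal2}.

\smallskip
\emph{Case 3: $p\ge p_c$ and $w_0<\infty$.} Here $\gk=0$ and $\varsigma=\gl$. By~\eqref{eq:cf} and L\'evy's continuity theorem, the empirical law of $(\log x_v-a_*T)/(\gl\sqrt T)$ converges to that of $\cN$ if $p>p_c$, and to that of $|\cN|$ if $p=p_c$. In the latter case $w_0\ge0$, so $\pr(|\cN|>w_0)=2\bPhi(w_0)$. This proves~\eqref{eq:goal1}.

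\smallskip
\emph{Case 4: $p\ge p_c$ and $w_0=\infty$.} Take $\gs=\gs(a)=\eps$, and let $\tilde\fm$ be the image of $\fm^\gs$ under $z\mapsto\gs z$. Then
\[
 N_{>k}(t)=e^{-\gs y}\int_{(0,\infty)}e^{-z}\,\tilde\fm(dz),\qquad
 \tilde\fm g=\frac1{2\pi}\int\hat g(\theta)\,e^{-i\gs\theta y}\,S_t(\gs+i\gs\theta)\,d\theta .
\]
Put $\theta=v/w$. By Proposition~\ref{prop:sums}c), the function $e^{-i\gs\theta y}t^{-\psi(\gs)}S_t(\gs+i\gs\theta)$ is $O(e^{-cv^2}+t^{-\delta})$ on the support of $\hat g$. For fixed $v$ it tends to $C_{p,r}e^{-v^2/2}$. Hence
\[
 \sqrt{2\pi}\,w\,t^{-\psi(\gs)}\,\tilde\fm g\longrightarrow C_{p,r}\int g,
\]
with a uniform bound over translates of $g$. Lemma~\ref{lem:smooth}, with exponent $1$, gives~\eqref{eq:goal2}.\qed

\subsection{Proof of Corollary~\ref{cor:phases}}
Parts b) and c) were obtained in Case~3, since $\log x_v-\log(1+\deg_t(v))$ is bounded.

For a), suppose that $(a_*T-\log k_t)/\sqrt T\to\infty$. Any sequence of pairs $(t,k)$ with $t\to\infty$ and $k\le k_t$ has a subsequence along which either $k$ is constant, or $k\to\infty$, $a$ converges and $w\to-\infty$. The ratio tends to one by Theorem~\ref{thm:exact} in the first case, and by Theorems~\ref{thm:main}a) and~\ref{thm:exact} in the second.

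Conversely, suppose that $\log k_t\ge a_*T-z\sqrt T$ for some real $z$ and infinitely many $t$. For $k=\lfloor t^{a_*}e^{-z\sqrt T}\rfloor$, the ratio tends to $\bPhi(-z/\varsigma)<1$.\qed

\end{document}
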